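# A Complete Invariant for Flow Equivalence in All Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clark and Hunton classified minimal aperiodic flow spaces of dimension one by the positive trope class of an inverse sequence of free groups. We extend this classification to the suspensions of all $\mathbb Z^d$-actions on compact zero-dimensional spaces, for every $d\ge 1$, with no hypothesis of minimality, aperiodicity or connectedness. The invariant is an inverse sequence of finite complexes, taken up to homotopy commutative zigzags of positive maps. In dimension one it is an inverse sequence of free groupoids. Positivity is needed in only one direction: every positive shape equivalence is induced by a flow equivalence. For a minimal one-dimensional flow space of finite rank, shape alone determines the homeomorphism type, unless the shape is that of a wedge of two or more circles.

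## 1. Introduction

Fix an integer $d\ge1$. By a *flow space* we mean the suspension $\mathbb X$ of an action of $\mathbb Z^d$ on a non-empty compact, metrizable, zero-dimensional space. It carries an action of $\mathbb R^d$ whose orbits, the *leaves*, are its path components. A *flow equivalence* is a homeomorphism that preserves the orientation of every leaf. Up to flow equivalence, flow spaces include all fixed-point-free flows on one-dimensional compacta [AM] and all spaces of tilings of $\mathbb R^d$ with finite translational local complexity [SW].

Clark and Hunton [CH] found a complete invariant of flow equivalence when $d=1$ and the flow is minimal and aperiodic. They write $\mathbb X$ as an inverse limit of wedges of circles, and compare the resulting sequences of free groups by zigzags of positive homomorphisms that commute up to conjugation. They call the equivalence class the *positive trope class*, after Fox [F]. Their presentations exist only for spaces with a single minimal set, and they close by raising the problem of a generalisation to actions of $\mathbb R^d$. We give a complete invariant for all flow spaces in all dimensions, and show that much of the positivity in their theorem can be discarded.

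Two other lines of work are close to ours. In dimension one, Parry and Sullivan [PS] described flow equivalences through cross-sections (see also [BCE]), and Barge and Diamond [BD] classified primitive substitution tiling spaces. In higher dimensions, Julien and Sadun [JS] analysed the homeomorphisms of minimal, uniquely ergodic tiling spaces. Return equivalence is known to determine the homeomorphism type for tiling spaces under ergodic hypotheses [CS], and for certain solenoids [CHL]. Invariants of shape, such as cohomology or the profinite fundamental group [GLS], separate many examples but are not complete.

$$*$$

In Section 3 we replace wedges of circles by *tile complexes*, which are finite complexes lying over the torus. Every flow space has an *expansion* as an inverse limit of these, and the sequences that occur are exactly those we call *proper*. A map of tile complexes is *positive* if it carries each sheet onto a sheet by an orientation preserving change of parameter.

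Section 4 contains the rigidity theorem. Its source is that a sheet is determined by its local degrees, so a homotopy between positive maps can only slide sheets along themselves. A homotopy commutative diagram of positive maps can therefore be made to commute exactly. A second argument shows that the resulting map of flow spaces is bijective as soon as it is a shape equivalence.

In Section 5 we define $PT(\mathbb X)$ as the class of an expansion of $\mathbb X$ under homotopy commutative zigzags of positive maps, and obtain our main result.

**Theorem 1.1.** *Let $\mathbb X$ and $\mathbb Y$ be arbitrary flow spaces of dimension $d\geq 1$.*

1. *They are flow equivalent if and only if $PT(\mathbb X)=PT(\mathbb Y)$. It is enough to have a zigzag whose maps in one direction are positive, and every such zigzag is induced by a flow equivalence (Theorems 4.4 and 5.2).*
2. *For any base points, the pointed version of $PT$ is a complete invariant of pointed flow equivalence (Theorem 5.2).*
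3. *Every proper sequence is realised by a flow space. Hence flow equivalence classes correspond bijectively to positive trope classes of proper sequences (Theorem 3.4 and Corollary 5.3).*
4. *For $d=1$ the invariant can be expressed by free groupoids and positive homomorphisms up to conjugacy. For minimal aperiodic spaces it is the invariant of* [CH] *(Theorem 5.5).*

In Section 6 we ask when positivity can be dropped altogether. For minimal one-dimensional spaces of finite rank the answer is exact.

**Theorem 1.2.** *Let $\mathbb X$ be a minimal flow space of dimension one. Suppose that $\mathbb X$ has finite rank and does not have the shape of a wedge of two or more circles, or that $\mathbb X$ is the suspension of a Toeplitz system. Then every shape equivalence from $\mathbb X$ to a one-dimensional flow space is induced by a homeomorphism.*

*In contrast, for each $s\ge2$, continuum many pairwise non-homeomorphic minimal flow spaces of finite rank have the shape of a wedge of $s$ circles.*

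## 2. Background

### 2.1. Flow spaces and positive maps

Let $\mathbb T=\mathbb R^d/\mathbb Z^d$. A flow space is the same thing as a non-empty compact metrizable space with a continuous action $(t,x)\mapsto t.x$ of $\mathbb R^d$ and an equivariant map $\rho$ to $\mathbb T$ whose fibres are totally disconnected. We write $Z=\rho^{-1}(0)$. Whenever a space comes with a map to $\mathbb T$ we call that map $\rho$. A map is *over $\mathbb T$* if it commutes with $\rho$.

Let $\phi$ be a map from $\mathbb X$ to a space over $\mathbb T$, possibly $\mathbb T$ itself. There is a unique continuous $\alpha_\phi\colon\mathbb R^d\times\mathbb X\to\mathbb R^d$ with
$$\alpha_\phi(0,x)=0,\qquad \rho\phi(t.x)=\rho\phi(x)+\alpha_\phi(t,x).$$
By uniqueness it is a cocycle: $\alpha_\phi(s+t,x)=\alpha_\phi(s,t.x)+\alpha_\phi(t,x)$.

**Definition 2.1.** The map $\phi$ is *positive* if every $\alpha_\phi(\cdot,x)$ is an orientation preserving homeomorphism of $\mathbb R^d$.

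For a map $F$ between flow spaces we have $F(t.x)=\alpha_F(t,x).F(x)$, because $t\mapsto(-\alpha_F(t,x)).F(t.x)$ takes its values in one fibre of $\rho$. Thus positive maps of flow spaces compose and send leaves onto leaves. The flow equivalences are the positive homeomorphisms.

The *displacement* of a homotopy $H$ from $\mathbb X$ into a space over $\mathbb T$ is the continuous function $\mathbb X\to\mathbb R^d$ that assigns to $x$ the final point minus the initial point of a lift of the path $\rho H(x,\cdot)$.

### 2.2. Shape

Let $\mathbb X=\varprojlim(X_n,f_n)$ and $\mathbb Y=\varprojlim(Y_n,g_n)$ be limits of finite CW complexes. Denote the projections by $p_n,q_n$ and the composite bonding maps by $f_{m,n}\colon X_m\to X_n$ and $g_{m,n}$. We use the following standard facts, and their pointed versions [MS].

**(S1)** For a finite CW complex $K$, the map $\varinjlim[X_n,K]\to[\mathbb X,K]$ of sets of homotopy classes is bijective.

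**(S2)** A *shape morphism* $\Phi\colon\mathbb X\to\mathbb Y$ is a family of functions $\Phi^*\colon[\mathbb Y,K]\to[\mathbb X,K]$, natural in $K$. It is determined by the classes $\phi_n=\Phi^*q_n$, which are subject only to $g_n\phi_{n+1}\simeq\phi_n$. It is a *shape equivalence* if every $\Phi^*$ is bijective.

**(S3)** A *zigzag* consists of increasing sequences $(m_i)$, $(n_i)$ and maps $v_i\colon X_{m_i}\to Y_{n_i}$, $u_i\colon Y_{n_{i+1}}\to X_{m_i}$ with
$$v_iu_i\simeq g_{n_{i+1},n_i},\qquad u_iv_{i+1}\simeq f_{m_{i+1},m_i}.$$
A zigzag determines a shape equivalence with $\Phi^*q_{n_i}=v_ip_{m_i}$.

### 2.3. Deforming embeddings

**Theorem 2.2** (Edwards–Kirby [EK, Theorem 5.1]). *Let $U\subset\mathbb R^d$ be open, let $C\subset U$ be compact, and let $D\subset\mathbb R^d$ be closed with a closed neighbourhood $V$. In the space of embeddings $U\to\mathbb R^d$, with the compact-open topology, there is a continuous map $k\mapsto k'$ defined near the inclusion with these properties:*

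- *$k'$ is the identity on $C$;*
- *$k'=k$ outside a fixed compact subset of $U$;*
- *$k'$ is the identity on $U\cap D$ whenever $k$ is the identity on $U\cap V$.*

## 3. Structure theorems

### 3.1. Tile complexes

Give $\mathbb T$ its product cell structure with one vertex.

**Definition 3.1.** A *tile complex* is a finite CW complex $K$ with a map $\rho\colon K\to\mathbb T$ that sends each open cell homeomorphically onto an open cell. A *sheet* of $K$ is a map $\sigma\colon\mathbb R^d\to K$ with $\rho\sigma(t)=\rho\sigma(0)+t$.

For $d=1$, a tile complex is a directed graph and a sheet is a directed line traversed at unit speed.

A sheet is determined by $\rho\sigma(0)$ and the $d$-cells through which it passes over the cubes of its grid. The sheets of $K$, if there are any, therefore form a flow space $\mathcal S(K)$, which is the suspension of a shift of finite type. Here $(t.\sigma)(s)=\sigma(s+t)$. The evaluation map $\mathrm{ev}(\sigma)=\sigma(0)$ is over $\mathbb T$.

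A positive map $\phi\colon\mathbb X\to K$ has a unique lift $\hat\phi\colon\mathbb X\to\mathcal S(K)$ with $\mathrm{ev}\,\hat\phi=\phi$. It is positive and is given by
$$\hat\phi(x)\big(\alpha_\phi(t,x)\big)=\phi(t.x).$$

**Definition 3.2.** A map $f\colon K\to L$ of tile complexes is *positive* if, for each sheet $\sigma$ of $K$, the map $\rho f\sigma$ lifts to an orientation preserving homeomorphism of $\mathbb R^d$.

Maps over $\mathbb T$ are positive, and composites of positive maps are positive.

### 3.2. Expansions

The complexes below follow Anderson–Putnam and Gähler; see [Sa]. For $d=1$, proper sequences are essentially Shimomura's bidirectional graph covers [Sh].

**Definition 3.3.** Let $(X_n,f_n)$ be an inverse sequence of tile complexes and maps over $\mathbb T$. It is an *expansion* of $\mathbb X$ if there are compatible surjections $p_n\colon\mathbb X\to X_n$ over $\mathbb T$ that identify $\mathbb X$ with $\varprojlim X_n$. It is *proper* if:

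1. each $f_n$ is onto, and each point of each $X_n$ lies on a sheet;
2. for each $n$ there is $m>n$ such that any two sheets of $X_m$ that agree at $0$ have images in $X_n$ that agree on the closed unit ball.

For an expansion put $P_n=\hat p_n$, so that $P_n(x)(t)=p_n(t.x)$. A compatible sequence of sheets defines a map $\mathbb R^d\to\mathbb X$ over $\mathbb T$. This map is an orbit, since the fibres of $\rho$ are totally disconnected. Hence the $P_n$ identify $\mathbb X$ with $\varprojlim\mathcal S(X_n)$.

**Theorem 3.4.** *Every flow space has an expansion. A sequence is an expansion of some flow space if and only if it is proper.*

*Proof.* Choose successively finer clopen partitions $\mathcal P_n$ of $Z$ with mesh tending to zero. Write $x=t.z$ with $z\in Z$ and $t\in[0,1)^d$, and let $I=\{i:t_i\neq0\}$. Let $p_n(x)$ record $t$ together with the elements of $\mathcal P_n$ that contain the points $k.z$, for $k\in\{0,1\}^I\subset\mathbb Z^d$. The image is a tile complex $X_n$. Its cells in the directions $I$ are the $\mathcal P_n$-patterns on $\{0,1\}^I$ that occur in $Z$, and faces are given by restricting patterns. Each fibre of $p_n$ lies in some $t.A$ with $A\in\mathcal P_n$, so these complexes form an expansion.

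Every expansion satisfies condition 1. Suppose condition 2 fails for $n$. For each $m>n$ there are then two sheets of $X_m$ that agree at $0$, but whose images in $X_n$ use different $d$-cells over a cube meeting the unit ball. A diagonal subsequence converges to two points of $\varprojlim\mathcal S(X_k)=\mathbb X$. They have the same image under every $p_k$ and different images under $P_n$, which is absurd.

Conversely, for a proper sequence consider the flow space $\mathbb X=\varprojlim\mathcal S(X_n)$ and the evaluation map $\mathbb X\to\varprojlim X_n$. It is onto by condition 1 and compactness. By condition 2, two compatible sequences of sheets that agree at a point agree on the unit ball about that point, and hence everywhere. So evaluation is also injective. The projections are onto because the bonding maps are. ∎

### 3.3. Factoring positive maps

We next move positive maps down to a finite stage of an expansion. Approximations of this kind appear in [PS, BCE, JS]. Here we use the usual chart-by-chart application of Theorem 2.2.

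Call $\eta\colon\mathbb X\to\mathbb T$ *tame over* a compact set $D\subset\mathbb T$ if, for every compact $E\subset\mathbb R^d$ projecting into $D$, the map $E\to\mathbb T$, $t\mapsto\eta(t.z)$, is a locally constant function of $z\in Z$.

**Lemma 3.5.** *If $\eta\colon\mathbb X\to\mathbb T$ is positive, there is a continuous $\tau\colon\mathbb X\to\mathbb R^d$ such that $\eta+\tau$ is positive and tame over $\mathbb T$.*

*Proof.* Cover $\mathbb T$ by finitely many closed balls $B_1,B_2,\dots$ of radius $1/8$. Suppose inductively that $\eta$ is tame over a compact neighbourhood $V$ of $B_1\cup\dots\cup B_{i-1}$. Choose a compact neighbourhood $D$ of this union in the interior of $V$, and let $\tilde D,\tilde V\subset\mathbb R^d$ be the preimages. Let $C$ and $U$ be the closed ball of radius $1/6$ and the open ball of radius $1/4$ about a lift of the centre of $B_i$. The sets $U.Z$ and $U\times Z$ are homeomorphic, and $U.Z$ is open in $\mathbb X$.

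Since $Z$ is zero-dimensional, the maps $t\mapsto\eta(t.z)$ lift to homeomorphisms $\eta_z$ of $\mathbb R^d$ that depend continuously on $z$. Fix $z_0\in Z$. For $z$ near $z_0$, the embedding $k_z=\eta_{z_0}^{-1}\eta_z|_U$ is close to the inclusion, and by tameness it is the identity on $U\cap\tilde V$. Theorem 2.2 gives embeddings $k_z'$ that are the identity on $C\cup(U\cap\tilde D)$.

Partition $Z$ into finitely many clopen sets, on each of which this construction is available with a fixed $z_0$. Define
$$\tau(t.z)=\eta_{z_0}k'_z(t)-\eta_z(t)\qquad(t\in U),$$
and put $\tau=0$ outside $U.Z$. Then $\tau$ is continuous and vanishes over $D$. The map $\eta+\tau$ is tame over $D$ and over the image of $C$, and these together form a neighbourhood of $B_1\cup\dots\cup B_i$.

Finally, $\alpha_{\eta+\tau}(\cdot,x)$ is a local homeomorphism at bounded distance from $\alpha_\eta(\cdot,x)$. It is therefore a proper covering map of degree one, so $\eta+\tau$ is positive. This completes the induction. ∎

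**Proposition 3.6.** *Let $(X_n)$ be an expansion of $\mathbb X$ and let $\phi\colon\mathbb X\to L$ be a positive map to a tile complex. For all large $k$ there is a positive map $v\colon X_k\to L$ with $vp_k\simeq\phi$. The homotopy can be chosen to fix any one given point.*

*Proof.* Apply Lemma 3.5 to $\rho\phi$, and subtract a constant from $\tau$ so that it vanishes at the given point. Put $\phi'(x)=\hat\phi(x)(\tau(x))$. Scaling $\tau$ gives a homotopy from $\phi$ to $\phi'$, and $\rho\phi'=\rho\phi+\tau$ is positive and tame.

If $z,z'\in Z$ are sufficiently close, then $\alpha_{\phi'}(\cdot,z)$ and $\alpha_{\phi'}(\cdot,z')$ agree on $[0,1]^d$. The sheets $\hat\phi'(z)$ and $\hat\phi'(z')$ are close and lie in one fibre of $\rho$, so they agree on a large ball. Hence $\phi'(t.z)=\phi'(t.z')$ for $t\in[0,1]^d$. The fibres of $p_m$ lie in fibres of $\rho$ and their diameters tend to zero. Thus $\phi'=fp_m$ for some $m$ and some continuous $f\colon X_m\to L$.

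Choose $k>m$ so large that condition 2 of Definition 3.3 holds for $f_{k,m}$, and put $v=ff_{k,m}$. Let $\sigma$ be a sheet of $X_k$ and let $\theta$ be a lift of $\rho v\sigma$. Given $t_0$, choose $x$ with $p_k(x)=\sigma(t_0)$. Then
$$\theta(t_0+t)=\theta(t_0)+\alpha_{\phi'}(t,x)\qquad(|t|\le1).$$
Let $\varepsilon>0$ be the minimum of $|\alpha_{\phi'}(t,x)|$ over $|t|=1$ and $x\in\mathbb X$. The formula shows that $\theta$ is an orientation preserving local homeomorphism. It also gives, for every $t_0$, a local inverse of $\theta$ on the $\varepsilon$-ball about $\theta(t_0)$ taking $\theta(t_0)$ to $t_0$. So $\theta$ is a covering map of $\mathbb R^d$, hence a homeomorphism. ∎

## 4. Rigidity of flow spaces

**Lemma 4.1.** *Let $\phi\colon\mathbb X\to L$ be a positive map to a tile complex, and let $H$ be a homotopy from $\phi$ to a map $\phi'$, with displacement $\tau$.*

1. *Every open $d$-cell met by $\phi(\mathbb X)$ is met by $\phi'(\mathbb X)$.*
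2. *If $\phi'$ is positive, then $\hat\phi'(x)=\tau(x).\hat\phi(x)$ for all $x$.*

*Proof.* Let $\tilde L\subset L\times\mathbb R^d$ be the pull-back of the cover $\mathbb R^d\to\mathbb T$, with projection $\tilde\rho$ to $\mathbb R^d$. Fix $x$ and lift $(t,s)\mapsto H(t.x,s)$ to a map $\tilde H\colon\mathbb R^d\times[0,1]\to\tilde L$. The map $\tilde\rho\tilde H(\cdot,0)$ is a homeomorphism. By compactness of $\mathbb X$, the maps $\tilde\rho\tilde H(\cdot,s)$ are at uniformly bounded distance from it. So $\tilde H$ is proper.

An open $d$-cell $c$ of $\tilde L$ is an open subset, oriented by $\tilde\rho$. Collapsing its complement turns $\tilde H$ into a homotopy of maps between $d$-spheres, from $\mathbb R^d\cup\{\infty\}$ to $c\cup\{\infty\}$. The degree of $\tilde H(\cdot,s)$ over $c$ is therefore independent of $s$.

Now $\tilde H(\cdot,0)$ is an orientation preserving reparametrisation of a section $\sigma_0$ of $\tilde\rho$. Its degree over $c$ is $1$ if $\sigma_0$ passes through $c$, and $0$ otherwise. This proves part 1.

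If $\phi'$ is positive, $\tilde H(\cdot,1)$ likewise reparametrises a section $\sigma_1$. The two sections pass through the same $d$-cells, so they are equal. With $w=\tilde\rho\tilde H(0,0)$, the sheets $\hat\phi(x)$ and $\hat\phi'(x)$ are the projections of $t\mapsto\sigma_0(w+t)$ and $t\mapsto\sigma_0(w+\tau(x)+t)$. This proves part 2. ∎

Fix an expansion $(Y_n,g_n)$ of $\mathbb Y$. Call a shape morphism $\Phi\colon\mathbb X\to\mathbb Y$ *positive* if every class $\Phi^*q_n$ contains a positive map. It suffices to check this for infinitely many $n$, since the bonding maps are positive. In the pointed case we use pointed homotopy classes.

**Proposition 4.2.** *Every positive shape morphism is induced by a positive map, and likewise in the pointed case.*

*Proof.* Choose positive representatives $\phi_n$, so that $g_n\phi_{n+1}\simeq\phi_n$. By Lemma 4.1 there is a continuous $\tau$ with
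$$\hat\phi_n(x)=\tau(x).\big(g_n\circ\hat\phi_{n+1}(x)\big).$$
Replace $\phi_{n+1}$ by the homotopic map $x\mapsto\hat\phi_{n+1}(x)(\tau(x))$. Now $g_n\phi_{n+1}=\phi_n$ exactly. In particular $\rho\phi_{n+1}=\rho\phi_n$, so the new map is still positive.

Doing this for $n=1,2,\dots$ in turn gives a map $F\colon\mathbb X\to\mathbb Y$ with $q_nF=\phi_n$. It is positive because $\rho F=\rho\phi_1$. In the pointed case each $\tau$ vanishes at the base point, so all maps and homotopies remain pointed. ∎

**Proposition 4.3.** *A positive map $F\colon\mathbb X\to\mathbb Y$ that is a shape equivalence is a homeomorphism.*

*Proof.* **Normalisation.** Define a new action on $\mathbb X$ by letting $t$ send $x$ to $s.x$, where $\alpha_F(s,x)=t$. The cocycle identity shows that this is an action, and it makes $F$ equivariant. The fibres of $\rho F$ contain no non-degenerate continuum, since a small continuum lies in a single plaque, where $\rho F$ is locally injective. We may therefore assume that $F$ is equivariant and over $\mathbb T$. Choose an expansion of $\mathbb X$ for this structure.

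**Injectivity.** The space
$$R=\{(x,x'):F(x)=F(x')\}$$
is a flow space under the diagonal action. For each $n$ there are a map $\psi_n\colon\mathbb Y\to X_n$ and a homotopy $H_n$ from $p_n$ to $\psi_nF$. Let $\tau_n$ be its displacement.

Following $H_n(x,\cdot)$ by the reverse of $H_n(x',\cdot)$ gives a homotopy between the two positive maps $R\to X_n$ that send $(x,x')$ to $p_n(x)$ and to $p_n(x')$. By Lemma 4.1,
$$P_n(x')=\theta_n(x,x').P_n(x),\qquad\text{where }\ \theta_n(x,x')=\tau_n(x)-\tau_n(x').\tag{4.1}$$
Since $\rho(x)=\rho(x')$, the continuous function $\theta_n$ takes values in $\mathbb Z^d$. So it is constant on each leaf of $R$.

Let $(x_0,x_1)\in R$. By (4.1) there are $t_k$ with $p_k(t_k.x_0)=p_k(x_1)$, so $t_k.x_0\to x_1$. Along a subsequence, $t_k.x_1$ converges to a point $x_2$. Then $(x_1,x_2)$ lies in the closure of the leaf of $(x_0,x_1)$, and hence $\theta_n(x_1,x_2)=\theta_n(x_0,x_1)$ for every $n$. Repeating this gives points $x_j$ with
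$$\tau_n(x_0)-\tau_n(x_j)=j\,\theta_n(x_0,x_1)\qquad(j\ge1).$$
As $\tau_n$ is bounded, $\theta_n(x_0,x_1)=0$. Now (4.1) gives $p_n(x_0)=p_n(x_1)$ for all $n$, so $x_0=x_1$.

**Surjectivity.** Suppose the closed invariant set $F(\mathbb X)$ is not all of $\mathbb Y$. Choose $y$ outside it with $\rho(y)$ in the open $d$-cell of $\mathbb T$. For large $n$, the point $q_n(y)$ is outside $q_nF(\mathbb X)$. This set is a union of sheets, so it misses the whole open $d$-cell $c$ containing $q_n(y)$.

Thus $q_nF$ maps into the subcomplex $Y_n\setminus c$. Since $F^*$ is a natural bijection, $q_n$ is itself homotopic to a map into $Y_n\setminus c$. This contradicts Lemma 4.1(1). ∎

The two propositions together give the rigidity theorem.

**Theorem 4.4.** *Every positive shape equivalence between flow spaces is induced by a flow equivalence, and likewise in the pointed case.*

The flow equivalence is often unique up to homotopy.

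**Corollary 4.5.** *Suppose $\mathbb X$ is connected and that, for some $n$, no non-zero vector fixes $P_n(\mathbb X)$ pointwise. Then the group of homotopy classes of flow equivalences of $\mathbb X$ is the group of its positive shape self-equivalences.*

*Proof.* By Theorem 4.4 it remains to consider a flow equivalence $F$ with $p_kF\simeq p_k$ for all $k$. Lemma 4.1 gives $P_kF=\tau_k.P_k$. For $k\ge n$, the vector $\tau_k(x)-\tau_n(x)$ fixes $P_n(x)$. It lies in $\mathbb Z^d$, so it is independent of $x$, and hence zero. Thus $F(x)=\tau_n(x).x$, which is homotopic to the identity. ∎

## 5. The complete invariant

### 5.1. Positive trope classes

**Definition 5.1.** Two proper sequences are *positive trope equivalent* if they are joined by a zigzag in which all the maps $v_i$ and $u_i$ are positive. For pointed sequences we require the maps and homotopies to be pointed.

**Theorem 5.2.** *For flow spaces $\mathbb X,\mathbb Y$ with any expansions, the following are equivalent.*

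1. *$\mathbb X$ and $\mathbb Y$ are flow equivalent.*
2. *The expansions are positive trope equivalent.*
3. *The expansions are joined by a zigzag in which the maps $v_i$ are positive.*

*The pointed versions of these statements are also equivalent, for any base points.*

*Proof.* Let $F$ be a flow equivalence and put $n_1=1$. Proposition 3.6 gives a positive $v_1$ with $v_1p_{m_1}\simeq q_{n_1}F$, and then a positive $u_1$ with $u_1q_{n_2}\simeq p_{m_1}F^{-1}$. We have $v_1u_1q_{n_2}\simeq q_{n_1}$. By (S1), after increasing $n_2$ we have $v_1u_1\simeq g_{n_2,n_1}$. Continuing alternately with $F$ and $F^{-1}$ produces a zigzag of positive maps. So statement 1 implies statement 2, which trivially implies statement 3.

A zigzag as in statement 3 determines a positive shape equivalence by (S3), and Theorem 4.4 gives statement 1. Every step has a pointed version. ∎

In particular, positive trope equivalence is an equivalence relation, and the class $PT(\mathbb X)$ of an expansion depends only on $\mathbb X$. Theorem 3.4 now gives the classification.

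**Corollary 5.3.** *$PT$ is a bijection from flow equivalence classes of flow spaces to positive trope classes of proper sequences.*

### 5.2. Dimension one

Let $d=1$. For a directed graph $\Gamma$ with edges of length one, let $\mathcal G(\Gamma)\supset\mathcal S(\Gamma)$ be the space of all unit speed local geodesics $\mathbb R\to\Gamma$, with the translation flow.

Call $\phi\colon\mathbb X\to\Gamma$ *undistorted* if $u\phi\simeq p_1$ for some map $u\colon\Gamma\to X_1$. If $\Phi$ is a shape equivalence, then $\Phi^*q_n$ is undistorted for all large $n$, by (S1) and the surjectivity of $\Phi^*$.

**Lemma 5.4.** *Let $\phi$ be undistorted. Each path $t\mapsto\phi(t.x)$ lifts to a quasi-geodesic in the universal cover of $\Gamma$. Let $\Lambda(\phi)\subset\mathcal G(\Gamma)$ consist of the projections of all geodesics with the same ordered ends as these lifts.*

1. *$\Lambda(\phi)$ is compact and invariant, and depends only on the homotopy class of $\phi$.*
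2. *$\phi$ is homotopic to a map into the union of the lines of $\Lambda(\phi)$.*
3. *If $\Lambda(\phi)\subset\mathcal S(\Gamma)$, then $\phi$ is homotopic to a positive map.*

*Proof.* Uniform continuity gives a linear upper bound for distances along the lifted path. A lift of $u$ is coarsely Lipschitz and carries this path to within a uniform distance of a lift of the geodesic $P_1(x)$. This gives a linear lower bound. The lifts are thus quasi-geodesics in a tree, with uniform constants. Each stays uniformly close to a geodesic whose ends vary continuously with $x$ and are unchanged by a homotopy of $\phi$.

Parametrise this geodesic so that time $0$ is its nearest point to the lift of $\phi(x)$, and let $\gamma(x)\in\mathcal G(\Gamma)$ be its projection. Then $\gamma$ is continuous, and moving to the nearest point is a homotopy from $\phi$ to $\mathrm{ev}\,\gamma$. Moreover
$$\gamma(t.x)=\beta(t,x).\gamma(x)$$
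for a continuous cocycle $\beta$, with $\beta(t,x)\to\pm\infty$ uniformly in $x$ as $t\to\pm\infty$. So $\Lambda(\phi)=\gamma(\mathbb X)$, which proves parts 1 and 2.

For part 3 we use the standard averaging argument. Choose $T>0$ with $\beta(T,x)>0$ for all $x$, and put $\tau(x)=\frac1T\int_0^T\beta(s,x)\,ds$. The map $x\mapsto\gamma(x)(\tau(x))$ is homotopic to $\phi$. Its cocycle is
$$\beta(t,x)+\tau(t.x)-\tau(x)=\frac1T\int_0^t\beta(T,s.x)\,ds,$$
which is an increasing homeomorphism in $t$. ∎

Let $\pi(\Gamma)$ be the free groupoid on the edges of $\Gamma$, that is, its fundamental groupoid on the vertices. A homomorphism of such groupoids is *positive* if it sends every edge to a directed path, possibly trivial.

Homomorphisms $h,h'$ are *conjugate* if there are elements $c_a$, one for each vertex $a$, with $h'(e)=c_a^{-1}h(e)c_b$ for every edge $e$ from $a$ to $b$. Conjugacy classes of homomorphisms correspond to homotopy classes of maps of graphs. In the pointed case we translate $\rho$ so that the base points are vertices, and require the conjugating element at the base vertex to be trivial.

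**Theorem 5.5.** *Let $d=1$. The spaces $\mathbb X$ and $\mathbb Y$ are flow equivalent if and only if the sequences $\pi(X_n)$ and $\pi(Y_n)$ are joined by a zigzag of positive homomorphisms commuting up to conjugacy. It is enough that the $v_i$ be positive. The same holds in the pointed case.*

*Proof.* Given a positive map between graphs from the expansions, slide the image of each vertex forward to the end of its edge, unless that image is already a vertex. This yields a positive homomorphism. So Theorem 5.2 supplies the zigzag.

Conversely, realise a zigzag of homomorphisms by maps of graphs, with each $v_i$ weakly monotone on edges. For large $i$ the map $\phi=v_ip_{m_i}$ is undistorted. It sends each leaf monotonically along a directed line, so $\Lambda(\phi)\subset\mathcal S(Y_{n_i})$. By Lemma 5.4 the shape equivalence is positive, and Theorem 4.4 applies.

Here $\phi=\mathrm{ev}\,\gamma$ in the proof of Lemma 5.4. Subtracting a constant from $\tau$ therefore makes the homotopy pointed, which covers the pointed case. ∎

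A primitive proper sequence of [CH] is given by wedges of circles. Subdividing each wedge at the preimages of the first wedge point turns it into a proper sequence in our sense. Subdivision, and the collapse of all but one piece of each subdivided edge, are positive homomorphisms that are mutually inverse up to conjugacy. The classification theorems of [CH] are thus the one-vertex case of Theorem 5.5.

For $d\ge2$, fundamental groups cannot take the place of homotopy classes.

**Example 5.6.** Let $Z\subset\{0,1\}^{\mathbb Z^d}$ consist of the configurations with at most one $1$. Use the partitions by patterns on $[-n,n]^d$ in Theorem 3.4. Then $X_n$ is $\mathbb T$ with the cube $[-n-1,n+1]^d$ attached by projecting its boundary, so $X_n\simeq\mathbb T\vee S^d$. The maps $\rho\colon X_n\to\mathbb T$ and $\mathbb T\hookrightarrow X_n$ are positive and compatible with the bonding maps. For $d\geq2$ they are mutually inverse on fundamental groups. Yet $\mathbb X$ has two leaves and $\mathbb T$ has one.

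## 6. Applications: when shape is enough

Throughout this section $d=1$ and $\mathbb X$ is minimal. We say that $\mathbb X$ has *finite rank* if it has an expansion in which the groups $\pi_1(X_n)$ have bounded rank. This covers the bounded expansions of [CH], and so all primitive substitution tiling spaces.

Stallings folding [St] repeatedly identifies two edges with the same image that have a common initial vertex or a common terminal vertex. It factors $f_{m,n}$ as
$$X_m\xrightarrow{\ c\ }C_{n,m}\xrightarrow{\ j\ }X_n,$$
where $c$ is onto, $c$ is onto on fundamental groups, and $j$ is an immersion. Every vertex of $C_{n,m}$ has an incoming and an outgoing edge. An *arc* is a directed edge path whose interior vertices have valence two. We allow an arc to wind around a graph that is a circle.

**Definition 6.1.** $\mathbb X$ has *long arcs* if it has an expansion such that, for infinitely many $n$, the graphs $C_{n,m}$ with $m>n$ contain arcs of unbounded length.

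The next argument is in the spirit of the theory of attracting laminations of free group endomorphisms [BFH, R].

**Theorem 6.2.** *If $\mathbb X$ has long arcs, then every shape equivalence $\Phi$ from $\mathbb X$ to a one-dimensional flow space $\mathbb Y$ is induced by a homeomorphism.*

*Proof.* Let $\phi_k\colon\mathbb X\to Y_k$ represent $\Phi^*q_k$, and let $\psi_n\colon\mathbb Y\to X_n$ represent $(\Phi^{-1})^*p_n$. These maps are undistorted for large indices.

Fix a large $n$ as in Definition 6.1. Take an arc of length $L$ in some $C=C_{n,m}$, and let $e$ be one of its open edges. The map $c\psi_m$ is undistorted, since $jc\psi_m\simeq\psi_n$. As $j$ is an immersion, it carries $\Lambda(c\psi_m)$ onto $\Lambda(\psi_n)$.

Some line of $\Lambda(c\psi_m)$ crosses $e$. Otherwise, by Lemma 5.4, $c\psi_m$ would be homotopic to a map into $C\setminus e$. Applying $\Phi^*$, the same would be true of the positive surjection $cp_m$, contrary to Lemma 4.1(1).

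A geodesic that crosses $e$ runs through the whole arc, in one direction or the other. A leaf of $\mathbb X$ also runs through the arc, because $cp_m$ is onto. Hence a line of $P_n(\mathbb X)$ agrees on $[-L/2,L/2]$ with a line of $\Lambda(\psi_n)$ or with its reverse.

Let $L\to\infty$. By compactness, $P_n(\mathbb X)$ meets $\Lambda(\psi_n)$ or its reverse, and by minimality it is contained in one of them. After reversing the flow on $\mathbb Y$ if necessary, we have
$$P_n(\mathbb X)\subset\Lambda(\psi_n)\qquad\text{for infinitely many }n.$$

Now let $k$ be large. For one of these $n$, (S1) gives a map $v\colon X_n\to Y_k$ with $\phi_k\simeq vp_n$, and then $v\psi_n\simeq q_k$. Given $x\in\mathbb X$, a lift of $P_n(x)$ has the same ends as a lift of $t\mapsto\psi_n(t.y)$, for some $y\in\mathbb Y$. Applying $v$, a lift of $t\mapsto\phi_k(t.x)$ has the same ends as a lift of the sheet $t\mapsto q_k(t.y)$. Thus $\Lambda(\phi_k)\subset\mathcal S(Y_k)$. By Lemma 5.4 the morphism $\Phi$ is positive, and Theorem 4.4 completes the proof. ∎

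By a *Toeplitz system* we mean a minimal homeomorphism $h$ of $Z$ with a point $z$, each neighbourhood of which contains $\{h^{kp}z:k\in\mathbb Z\}$ for some $p\geq1$.

**Proposition 6.3.** *$\mathbb X$ has long arcs in each of the following cases:*

1. *it has finite rank and does not have the shape of a wedge of two or more circles;*
2. *it is the suspension of a Toeplitz system.*

*Proof.* (1) Suppose the groups $\pi_1(X_n)$ have rank at most $r$, and that $\mathbb X$ does not have long arcs. Fix a large $n$. No $C_{n,m}$ is a circle. Each has rank at most $r$ and no vertex of valence one, so it is a union of at most $3r-3$ maximal arcs. Hence the number of edges of $C_{n,m}$ is bounded in $m$.

Base all the graphs at the images of one point of $Z$. Only finitely many based immersions $C_{n,m}\to X_n$ occur. So the decreasing sequence of subgroups
$$(f_{m,n})_*\pi_1(X_m)=j_*\pi_1(C_{n,m})$$
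is eventually equal to a subgroup $K_n$, of rank between $2$ and $r$.

The bonding maps send $K_{n+1}$ onto $K_n$, so the ranks are eventually equal to some $s\ge2$. Finitely generated free groups are Hopfian, so these surjections are eventually isomorphisms. The sequence $\pi_1(X_n)$ is therefore pro-isomorphic to a constant free group of rank $s$. As graphs are aspherical, $\mathbb X$ has the shape of a wedge of $s$ circles.

(2) Given $n$ and $L$, choose a clopen neighbourhood $A$ of $z$ in $Z$ such that the sheets in $P_n(A)$ all agree on $[0,L]$. Choose $p$ so that the closure $B$ of the $h^p$-orbit of $z$ lies in $A$. By minimality, $Z$ is partitioned into $h^p$-minimal clopen sets $B,hB,\dots,h^{\ell-1}B$, which $h$ permutes cyclically.

This gives an equivariant map $\mathbb X\to\mathbb R/\ell\mathbb Z$ whose fibre over $0$ is $B$. For large $m$ it factors through $X_m$. It then factors through $C_{n,m}$, since two edges that are folded together lie over the same edge of the circle.

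For $0\le i<L$, all edges over $[i,i+1]$ have the same image in $X_n$. Since $j$ is an immersion, each vertex over $1,\dots,L-1$ has exactly one incoming and one outgoing edge. So $C_{n,m}$ contains an arc of length $L$. ∎

For example, a primitive substitution tiling space whose first Čech cohomology is not finitely generated, such as the Thue–Morse space, is determined by its shape among all one-dimensional flow spaces.

The next result completes the proof of Theorem 1.2. It also shows that the finite rank hypothesis cannot be omitted. Write $W_s$ for the wedge of $s$ circles.

**Proposition 6.4.**

1. *For each $s\ge2$, continuum many pairwise non-homeomorphic minimal flow spaces of finite rank have the shape of $W_s$.*
2. *Continuum many pairwise non-homeomorphic minimal flow spaces share a shape that is not the shape of a finite graph.*

*Proof.* (1) Let $\lambda_i$ be the automorphism of the free group on $a_1,\dots,a_s$ that fixes $a_i$ and sends $a_k$ to $a_ia_ka_i$ for $k\ne i$. Put
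$$\sigma_0=\lambda_1\lambda_2\lambda_3\cdots\lambda_s,\qquad \sigma_1=\lambda_2\lambda_1\lambda_3\cdots\lambda_s.$$
Both are primitive and proper in the sense of [CH]. By [CH, §3], each $\epsilon\in\{0,1\}^{\mathbb N}$ gives a minimal flow space $\mathbb X^\epsilon$ of finite rank with bonding maps $\sigma_{\epsilon_n}$. These maps are homotopy equivalences, so $p_1\colon\mathbb X^\epsilon\to W_s$ is a shape equivalence.

The image of a directed line under $\sigma_0$ contains $a_1a_1$, while the image under $\sigma_1$ never does. Automorphisms act injectively on unparametrised geodesic lines. Looking at the first index where two sequences differ, we see that the sets $P_1(\mathbb X^\epsilon)\subset\mathcal S(W_s)$ are pairwise disjoint.

For a fixed flow space $\mathbb X$, the set $[\mathbb X,W_s]$ is countable by (S1). By Lemma 4.1(2), positive maps $\phi\colon\mathbb X\to W_s$ therefore yield only countably many sets $\hat\phi(\mathbb X)$. So $\mathbb X$ is flow equivalent to at most countably many $\mathbb X^\epsilon$, and the same holds for its time reversal. A homeomorphism of connected one-dimensional flow spaces preserves all orientations or reverses them all. Hence each homeomorphism class contains only countably many $\mathbb X^\epsilon$.

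(2) Take $s=2$, and let $W^{(k)}\to W_2$ be the connected regular cover with group $(\mathbb Z/2^k)^2$. Pull it back along $p_1$ to a cover $\mathbb X^\epsilon_k$ of $\mathbb X^\epsilon$. The lifted bonding maps are homotopy equivalences, so $\mathbb X_k^\epsilon\to W^{(k)}$ is a shape equivalence. In particular $\mathbb X_k^\epsilon$ is connected. The deck translates of a minimal subset cover it and are pairwise equal or disjoint, so it is minimal.

Thus $\varprojlim_k\mathbb X_k^\epsilon$ is a minimal flow space with the shape of $\varprojlim_kW^{(k)}$. This shape does not depend on $\epsilon$, and its first rational Čech cohomology is infinite-dimensional. The limit space maps positively to $W_2$ with the same set of sheets as $\mathbb X^\epsilon$, so the counting argument of part 1 applies. ∎

## 7. Concluding remarks

In dimension one the classification is algebraic and covers every fixed-point-free flow on a one-dimensional compactum. For $d\ge2$ two limitations remain. Positivity of a homotopy class is then a topological condition, and we do not give an algebraic test for it. The proofs also use the map to the torus, so they do not cover $\mathbb R^d$-actions with totally disconnected transversals that are not flow equivalent to suspensions.

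Theorem 1.2 decides, for minimal one-dimensional spaces of finite rank, exactly when positivity can be omitted. In infinite rank both behaviours occur, as Toeplitz systems and Proposition 6.4 show. We do not know an intrinsic criterion that separates them.
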